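\documentclass[12pt,preprint]{revtex4-1}

\usepackage{amsmath,amssymb}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\PJ}{P_\mathcal{J}}
\newcommand{\XJ}{X_\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{An analytic study of the overlap tails and of their rare samples
on the de Almeida--Thouless line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the tails of the overlap distribution of the
Sherrington--Kirkpatrick model at any point of the de Almeida--Thouless
line with nonzero field. We prove that a small fixed deviation $\delta$
from the equilibrium overlap $q_0$ has probability
$\exp[-\Theta(N\delta^3)]$, both in a typical sample and on average, and
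that the averaged exponent is smaller than the typical one by a finite
fraction. The averaged tails are therefore carried by exponentially rare
samples. We also prove that rare samples dominate the left tail at all
overlaps between $-q_0$ and $q_0$.
\end{abstract}

\maketitle

\section{Introduction}

In a spin glass the mean of a small probability can be far larger than its
value in almost every sample. Consider the Sherrington--Kirkpatrick (SK)
model \cite{SK}, in which $N$ Ising spins have a Gibbs weight proportional to
\[
\exp\Big[K(\sigma)+h\sum_i\sigma_i\Big]\;,\qquad
K(\sigma)=\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j\;.
\]
The $J_{ij}$ are independent standard Gaussians and $h>0$. We write
$\langle\cdot\rangle$ for the thermal average and $\E$ for the disorder
average. Scalar products are normalized, $x\cdot y=N^{-1}\sum_ix_iy_i$. The
overlap of two replicas is $q_{ab}=\sigma^a\cdot\sigma^b$, and $\PJ$ is its
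distribution in the sample $\mJ$.

With $z$ a standard Gaussian, set $\xi=h+\beta\sqrt{q_0}\,z$,
$m_0=\tanh\xi$ and $s=1-m_0^2$. We work on the de Almeida--Thouless (dAT)
line \cite{dAT}, defined by
\[
q_0=\E\,m_0^2\;,\qquad \beta^2\,\E s^2=1\;.
\]

Parisi and Ricci-Tersenghi \cite{PR} simulated a Bethe lattice spin glass on
its dAT line. They found a large left tail in $\E\PJ$, roughly exponential
at their sizes, and concluded from fractional moments that it comes from rare
samples. They noted that the SK model also has such a tail, and asked for an
analytic treatment of the average over samples.

The replica computation of Franz, Parisi and Virasoro \cite{FPV} concerns
typical samples. It predicts cubic exponents, which were tested at zero field
in \cite{BFM}. Later work studied constrained replicas in a field \cite{DLP}
and a replica scheme for rare samples \cite{Rizzo}. On the rigorous side,
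Lopatto proved replica symmetry up to and on the dAT line \cite{Lop}.
Quantitative bounds in the stable region are given in \cite{KN}, and the weak
limit of $\E\PJ$ is identified in \cite{AL}. At the zero-field critical point
Du and Huang obtained the scale $N^{-1/3}$ and the limit law of the overlap
\cite{DH}. To our knowledge, no earlier work gives the order of the tail
exponents on the dAT line or proves that the averaged and typical ones differ.

We settle both points for the SK model. For a positive random variable $A$ let
\[
r_k(A)=-\frac1{kN}\log\E A^k\quad(0<k\le1)\;,\qquad
r_0(A)=-\frac1N\E\log A\;.
\]
Define the integrated tails and their exponents by
\[
\XJ^\pm(\delta)=\PJ\{\pm(q-q_0)\ge\delta\}\;,\qquad
I_k^\pm(\delta)=r_k\big(\XJ^\pm(\delta)\big)\;.
\]
Thus $I_1^\pm$ describes the average. Since $\log\XJ^\pm$ fluctuates by
$O(\sqrt N)$, $I_0^\pm$ describes a typical sample. We prove the following
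statements, in which $c,C,\delta_0>0$ depend only on $\beta$ and $h$.
\begin{itemize}
\item[(A)] For $0<\delta<\delta_0$ and $N\ge N_0(\delta)$,
\[
c\,\delta^3\le I_1^\pm(\delta)\le(1-c)\,I_0^\pm(\delta)\;,\qquad
I_0^\pm(\delta)\le C\delta^3\;.
\]
Moreover, a set of samples of probability at most $e^{-cN\delta^3}$
contributes all of $\E\XJ^\pm(\delta)$ except for a fraction at most
$e^{-cN\delta^3}$.
\item[(B)] For $0<\delta<\delta_0$ and $0\le k<l\le1$,
\[
\liminf_{N\to\infty}\big[I_k^-(\delta)-I_l^-(\delta)\big]
\ge c\,(l^2-k^2)\,\delta^3-C\delta^{7/2}\;.
\]
\item[(C)] Let $A=\PJ([u_1,u_2])$ with $-q_0<u_1<u_2<q_0$. Then
$\liminf_N[r_k(A)-r_l(A)]>0$ for all $0\le k<l\le1$. Exponentially rare
samples contribute all but an exponentially small fraction of $\E A$.
\end{itemize}

The main difficulty is the lower bound on $I_1^\pm$. A Gibbs probability is a
ratio of partition functions, and in Guerra's interpolation the denominator
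produces a remainder of the wrong sign. We add a vanishing independent noise
to the denominator. A cavity identity then shows that, for a small fractional
moment, this remainder is outweighed by the one coming from the numerator.

\section{The model and the interpolation method}

Constants may change from line to line, and $o(1)$ refers to $N\to\infty$.

\emph{Rates and entropy.} Reweighting the disorder by $A^k$ gives a law with
relative entropy $NS_k$. The function $S_k$ is nonnegative and nondecreasing
in $k$, and
\begin{equation}
r_k(A)-r_l(A)=\int_k^l S_j\,\frac{dj}{j^2}\;.
\label{ent}
\end{equation}
We use the entropy inequality $\nu(F)\le H(\nu|\mu)+\log\mu(e^F)$. For
polynomially many thermal averages $A_j$ of fixed nonnegative functions of two
replicas, we also have
\begin{equation}
r_k\Big(\sum_jA_j\Big)=\min_j r_k(A_j)+o(1)\;.
\label{min}
\end{equation}
This follows from subadditivity of $x^k$ if $k>0$, and from Gaussian
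concentration if $k=0$.

\emph{Deviations of order one.} Let $\langle\cdot\rangle_t$ and $Z_t$ refer to
the model with $K$ replaced by
$\sqrt tK+\beta\sqrt{(1-t)q_0}\sum_iz_i\sigma_i$, with independent standard
Gaussians $z_i$. Put $f_t=\E\log2\cosh\xi+t\beta^2(1-q_0)^2/4$. By Guerra's sum
rule \cite{Gue,Tal}, $f_t-N^{-1}\E\log Z_t$ is nonnegative and nondecreasing
in $t$. It tends to zero at $t=1$ by Theorem 1.1 of \cite{Lop}, hence
uniformly in $t$.

Let $Z_t(u)$ be the partition function of two replicas with $q_{12}=u$. Put
$u_*=\max(u,-q_0)$ and $v=q_0+t(u_*-q_0)$. The Guerra--Talagrand bound for two
replicas \cite{Tal} gives, for every real $\theta$,
\begin{equation}
\frac1N\E\log Z_t(u)\le2f_t+\cF_v(\theta)-\theta u
+\frac{\beta^2}2(u-u_*)^2+o(1)\;,
\label{GT}
\end{equation}
where
\[
\cF_v(\theta)=
\begin{cases}
\E\log(\cosh\theta+\sinh\theta\tanh\xi_1\tanh\xi_2)\;,&v\le q_0\;,\\[2mm]
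2\,\E\log\dfrac{\E_{z'}\big[\cosh\xi'\,
(\cosh\theta+\sinh\theta\tanh^2\xi')^{1/2}\big]}{\E_{z'}\cosh\xi'}\;,&v\ge q_0\;.
\end{cases}
\]
Here $\xi_1,\xi_2$ are jointly Gaussian copies of $\xi$ with covariance
$\beta^2v$, and $\xi'=\xi+\beta\sqrt{v-q_0}\,z'$. The first line is the replica
symmetric choice of parameters. The second has one further level, with Parisi
parameter $1/2$.

We have $\cF_v(0)=0$ and $\cF_v''\le1$. The function $\Gamma(v)=\cF_v'(0)$
satisfies $\Gamma(q_0)=q_0$. For $|v|<q_0$, Cauchy--Schwarz gives
$\Gamma'(v)=\beta^2\E\sech^2\xi_1\sech^2\xi_2<1$, so $\Gamma(v)>v$ on
$[-q_0,q_0)$. On the dAT line $\beta^2(1-q_0)>1$, and in this case Sec.~5 of
\cite{Lop} proves that $h<\beta^2q_0$ and that $\Gamma(v)<v$ for $v>q_0$.
Thus $\Gamma(v)\ne u_*$ whenever $u\ne q_0$.

Optimizing (\ref{GT}) over $\theta$ and using Gaussian concentration, we get
for every $\varepsilon>0$ and large $N$
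\begin{equation}
\sup_{0\le t\le1}\E\big\langle{\bf 1}\{|q_{12}-q_0|>\varepsilon\}\big\rangle_t
\le e^{-c(\varepsilon)N}\;.
\label{conc}
\end{equation}
Indeed, by continuity (\ref{GT}) covers $u\ge-q_0-\eta$ for some $\eta>0$. For
smaller $u$, note that all thermal moments of $q_{12}$ are nonnegative. Hence
$\E\langle e^{-\theta Nq_{12}}\rangle_t\le\E\langle e^{\theta Nq_{12}}\rangle_t
\le2e^{\theta N(q_0+\eta/2)}$ for small $\theta>0$, and Markov's inequality
applies.

We also need the usual cubic couplings of the replica theory \cite{BR,PRR},
\begin{equation}
w_1=\beta^6\,\E s^3\;,\qquad w_2=2\beta^6\,\E\,m_0^2s^2\;,\qquad
0<\lambda\equiv w_2/w_1<2/3\;.
\label{lam}
\end{equation}
To see the last inequality, note that $h<\beta^2q_0$ makes the density of
$|\xi|$ equal to $\cosh x$ times a strictly decreasing function. Chebyshev's
association inequality then gives
$\E s^3/\E s^2>\int\sech^5/\int\sech^3=3/4$.

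\emph{The coupled systems.} For $d=\pm\delta$ we smooth $\PJ$ with a Gaussian
window:
\[
G_d=\Big\langle e^{-N\beta^2(q_{12}-q_0-d)^2/2}\Big\rangle\;,\qquad
R_k(d)=r_k(G_d)\;.
\]
Take numbers $p_s,p_m,p_1,p_2=O(\delta)$ for which there is a centered
Gaussian vector $(x,y^1,y^2)$ with
\[
\E x^2=q_0+p_s\;,\quad \E xy^j=q_0+p_m\;,\quad
\E(y^j)^2=q_0+p_1\;,\quad \E y^1y^2=q_0+p_2\;.
\]
Place an independent copy of it, and an independent standard Gaussian $g_i$,
at each site. For $0\le t\le1$, a \emph{single} and a \emph{double} system
have Gaussian parts
\begin{align*}
\cK(\sigma)&=\sqrt tK(\sigma)+\beta\sqrt{1-t}\sum_i(x_i+N^{-1/4}g_i)\sigma_i\;,\\
\cK(\sigma^1,\sigma^2)&=\sum_{j=1,2}\Big[\sqrt tK(\sigma^j)
+\beta\sqrt{1-t}\sum_iy_i^j\sigma_i^j\Big]\;.
\end{align*}
Each has weight $\exp[\cK-\frac12\E\cK^2+h\cdot(\text{sum of its spins})]$.
The double system has the extra factor $\exp[N\beta^2(q_0+d)q_{12}]$. Call the
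partition functions $Z^{(1)}$ and $Z^{(2)}$, and set
\[
Y=\log Z^{(2)}-2\,\E_g\log Z^{(1)}\;.
\]
At $t=1$ we have $Y=\log G_d+N\beta^2(q_0+d)^2/2+\beta^2/2$.

Define an average $\nu$ as follows. First reweight $(J,x,y)$ by $e^{kY}$. Given
these variables, draw independent pairs from the double system; the two
members of a pair are \emph{partners}. Also draw independent versions of $g$.
Each defines a \emph{copy} of the single system, from which we draw independent
\emph{single} replicas. Labels $1,2,3$ will belong to one copy and $1',2'$ to
another. The unnormalized average is $\hat\nu=(\E e^{kY})\,\nu$.

Sums over replicas are shorthand for finite expressions. When some labels are
already in use, $\sum_aA_a$ consists of:
\begin{itemize}
\item each label in use, with weight $1$ (a pair is always used as a whole);
\item a new replica of each copy that has $n\ge1$ labels in use, with weight $-n$;
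\item both members of a new pair, each with weight $k-n$ if $n$ pairs are in use;
\item a replica of a new copy, with weight $-2k$.
\end{itemize}
These are the weights of an ordinary sum over $k$ pairs and $n_1$ single
replicas grouped in copies of size $n_2$, evaluated at $n_1=-2k$, $n_2=0$.
The weights are polynomials in $(k,n_1,n_2)$, so the usual rearrangements of
finite sums remain valid. In particular $\sum_a1=0$.

The listed terms are exactly those produced by differentiating $\hat\nu(F)$
with respect to the log-weights. Suppose that the covariance $C_{ab}$ of the
Gaussian parts of replicas $a$ and $b$ depends on a parameter $u$. Gaussian
integration by parts gives
\begin{equation}
\frac{d}{du}\hat\nu(F)=\frac12\,\hat\nu\Big(F\,{\sum_{a,b}}'\,
\frac{dC_{ab}}{du}\Big)\;.
\label{ibp}
\end{equation}
The prime excludes $a=b$ and partners, whose terms are cancelled by
$-\frac12\E\cK^2$. This is the self-overlap correction used in \cite{Mou}.

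Let $\phi$ be the matrix with zero diagonal and the following entries: $d$
between partners, $p_s$ between single replicas, $p_m$ between a single
replica and a pair member, and $p_1$ or $p_2$ between members of different
pairs with equal or different $j$. Put
\[
\psi_{ab}=q_{ab}-q_0-\phi_{ab}\;,
\]
except that $\psi_{ab}=0$ on the diagonal and between partners. For any matrix
$\chi$ write $\chi_a=\sum_b\chi_{ab}$ and $\chi_\bullet=\sum_a\chi_a$. In error
terms, $|\psi|$ is the largest modulus of an entry among a bounded number of
labels.

\emph{The cavity expansion.} Let $\E_\phi$ be the average $\nu$ for one site at
$t=0$ without $g$, and call its spins $\epsilon_a$. If $\phi$ is replaced by
$u\phi$, each $u$-derivative of the unnormalized average inserts $\cU(\phi)$,
where
\[
\cU(\chi)=\frac{\beta^2}2\sum_{a,b}\chi_{ab}\epsilon_a\epsilon_b\;.
\]
At $\phi=0$ we have $Y=0$ and $\epsilon_a=m_0+e_a$. Given $\xi$, the $e_a$ are
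independent and centered, with second moment $s$ and third moment $-2m_0s$.
For symmetric $\chi$ with zero diagonal,
\begin{equation}
\cU(\chi)=\beta^2\Big[\frac{m_0^2}2\chi_\bullet+m_0\sum_a\chi_ae_a
+\frac12\sum_{a,b}\chi_{ab}e_ae_b\Big]\;.
\label{U}
\end{equation}
By the dAT condition, the covariance of $\epsilon_a\epsilon_b$ and $\cU(\chi)$
under $\E_0$ is
\[
(L\chi)_{ab}=\chi_{ab}+\gamma(\chi_a+\chi_b)+\gamma'\chi_\bullet\;,\qquad
\gamma=\beta^2\E\,m_0^2s>0\;,\quad\gamma'=\tfrac12\beta^2\,{\rm Var}(m_0^2)\;.
\]

Now let $\epsilon_a=\sigma_N^a$ and use Talagrand's cavity interpolation
\cite{Tal}: multiply the $J_{iN}$ by $\sqrt u$, and replace $\sqrt{1-t}$ by
$\sqrt{1-tu}$ at site $N$. By (\ref{ibp}), each $u$-derivative inserts
$t\,\cU(\psi)+o(1)$. This factor is bounded, so averages of nonnegative
functions at different $u$ agree within a constant factor. At $u=0$ the last
site is independent of the others and has law $\E_\phi$, up to $o(1)$. Removing
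that site changes the overlaps by $O(1/N)$.

Let $F$ be a polynomial in the overlaps. We expand
$F(\epsilon_a\epsilon_b-\E_\phi\epsilon_a\epsilon_b)$ to first order in $u$,
and use $\E_\phi\epsilon_a\epsilon_b=q_0+(L\phi)_{ab}+O(\delta^2)$ and the
symmetry between sites. For all $a\ne b$, partners included, this gives
\begin{equation}
\nu\big[F(q_{ab}-q_0)\big]=\nu\big[F\,(L\phi+tL\psi)_{ab}\big]
+O\big(\nu[\,|F|(\delta^2+|\psi|^2)]\big)+o(1)\;.
\label{cav}
\end{equation}
The errors are uniform in $k,t\in[0,1]$ and in small $\delta$.

\section{Results}

We begin with the disorder averaged distribution. We show that for small $k>0$
and $\delta\le\delta(k)$,
\begin{equation}
\liminf_{N\to\infty}R_k(\pm\delta)\ge(A_\pm-Ck)\,\delta^3-\frac{C\delta^4}{k^2}\;,
\label{main}
\end{equation}
where
\[
A_+=\frac{w_1(2-3\lambda)}{12}\;,\qquad A_-=\frac{w_1\lambda^2(6-\lambda)}{48}\;.
\]
Both are positive by (\ref{lam}). In the five steps of the proof, constants do
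not depend on $k$, $\delta$ or $t$.

\emph{Step 1: the interpolation.} Choose
\[
p_m=-\delta\;,\quad p_s=-\frac{2k\delta}{2k+1}\;,\quad
p_1+p_2=\frac{d+2k\delta}{1-k}\;,\quad p_1-p_2=\Delta\;,
\]
with $\Delta=0$ if $d=\delta$, and $\Delta=(1-\lambda/2)\delta$ if $d=-\delta$.
All row sums $\phi_a$ then vanish. The covariance is admissible. Indeed
$y^1-y^2$ has variance $2\Delta\ge0$ and is uncorrelated with $x$ and
$(y^1+y^2)/2$, whose covariance matrix has determinant
$q_0[(p_1+p_2)/2+p_s-2p_m]+O(\delta^2)>0$.

We have $dC_{ab}/dt=\frac12N\beta^2[\psi_{ab}^2-(q_0+\phi_{ab})^2]+o(N)$.
Integrating (\ref{ibp}) gives
\begin{equation}
-kR_k(d)=\Phi+\frac{\beta^2}4\int_0^1\nu\Big(\sum_{a,b}\psi_{ab}^2\Big)dt+o(1)\;,
\label{sumrule}
\end{equation}
where $\Phi=\log\E e^{kY_0}-\frac{\beta^2}4\sum_{a\ne b}(q_0+\phi_{ab})^2$ and
$Y_0$ refers to one site. Since $\sum_a1=0$ and $\phi_a=0$, the last sum equals
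$\sum\phi_{ab}^2$. Only the last term of (\ref{U}) survives in $\cU(\phi)$. In
the cumulant expansion of $\log\E e^{kY_0}$ the first order vanishes and the
second is $\frac{\beta^2}4\sum\phi_{ab}^2$. Therefore
\[
\Phi=\frac{w_1}6\,{\rm Tr}\,\phi^3+\frac{w_2}6\sum_{a,b}\phi_{ab}^3+O(\delta^4)\;.
\]
Terms containing a single replica are $O(k^2\delta^3)$. For the others we
diagonalize the $2\times2$ blocks. With $\mu=-d-\Delta$ we find
\begin{align}
\Phi&=\frac k6\Big[w_1(\mu^3+3\mu^2\Delta)+\frac32w_2\,d\,(d^2-\Delta^2)\Big]
+O(k^2\delta^3+\delta^4)\nonumber\\
&=-kA_\pm\delta^3+O(k^2\delta^3+\delta^4)\;.
\label{Phi}
\end{align}

It remains to bound the integral. Put $V=\nu(\psi_{12}^2)$ and
$W=\nu(\psi_{11'}^2)$. Let $U_m$ be the sum of $\nu(\psi_{ab}^2)$ over the two
entries joining a single replica to a pair, and $U_p$ the sum over the four
entries joining two pairs. Set $U=U_m+U_p$ and $\cN^2=U+V+W$. For $k\le1/5$,
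\begin{equation}
\nu\Big(\sum_{a,b}\psi_{ab}^2\Big)=2kV+4k^2W-4k^2U_m-k(1-k)U_p
\le2k(V+W)-4k^2U\;.
\label{rem}
\end{equation}
We shall show that $V+W\le Ck^2U$ up to harmless errors. From now on
$t\in(0,1)$ is fixed.

\emph{Step 2: the entries of $\psi$ are small.} We claim that
$\nu(|\psi_{ab}|>\varepsilon)\to0$ if $\delta\le\delta(\varepsilon)$, with
$\delta(\varepsilon)$ independent of $t$.

Couple $x,y^1,y^2$ to $\sqrt{q_0}\,z$ so that the differences are Gaussian with
variance $O(\delta)$. Compare the weights with those of one or two replicas of
$\langle\cdot\rangle_t$, the latter multiplied by
$e^{-tN\beta^2(q_{12}-q_0)^2/2}\le1$. Up to constants, the logarithms differ by
at most $N\Lambda$, where $\Lambda$ is an empirical mean of independent
sub-Gaussian variables of size $O(\sqrt\delta)$.

After subtracting a constant, $Y\le CN\E_g\Lambda$. Also
$\E Y\ge-CN\sqrt\delta$ for large $N$, by Jensen's inequality and
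(\ref{conc}). The density $e^{kY}/\E e^{kY}$ thus has second moment at most
$e^{CN\sqrt\delta}$. Fix $\eta>0$. By Cauchy--Schwarz and (\ref{conc}), for
small $\delta$ the following hold with $\nu$-probability tending to one:
\[
\Lambda\le\eta^2\;,\quad
\langle{\bf 1}\{|q_{12}-q_0|\le\eta\}\rangle_t\ge\tfrac12\;,\quad
\langle{\bf 1}\{|q_{12}-q_0|>\varepsilon/2\}\rangle_t\le e^{-c'(\varepsilon)N}\;.
\]
On this event the thermal probability of $|\psi_{ab}|>\varepsilon$ is at most
$4e^{CN\eta^2-c'(\varepsilon)N}$. Choosing $\eta$ small proves the claim.

We take $\varepsilon=k^2$ and $\delta\le k^2$. Then $\nu(|\psi|^3)$,
$\delta\cN^2$ and $\delta^2\cN$ are all $O(\cE)$, with
\[
\cE=k^2\cN^2+\delta^4/k^2+o(1)\;.
\]

\emph{Step 3: the row sums of $\psi$ are negligible.} Write $A\simeq A'$ if
$\nu[F(A-A')]=O(\cE)$ whenever $F$ is an entry of $\psi$. By linearity $F$ may
then also be a row sum. Since $L\phi=\phi$, Eq.~(\ref{cav}) gives, for distinct
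replicas that are not partners,
\[
(1-t)\psi_{ab}\simeq t\gamma(\psi_a+\psi_b)+t\gamma'\psi_\bullet\;.
\]
Sum this over $b$. The number of terms is $-1$ if $a$ is single, and $-2$ if $a$
has a partner $\bar a$. In the two cases,
\[
(1-t+2t\gamma)\psi_a\simeq t(\gamma-\gamma')\psi_\bullet\;,\qquad
(1-t+3t\gamma)\psi_a+t\gamma\psi_{\bar a}\simeq t(\gamma-2\gamma')\psi_\bullet\;.
\]
As $\gamma>0$, these equations can be inverted uniformly in $t$. They give
$\psi_a\simeq c_s\psi_\bullet$ for single replicas and
$\psi_a\simeq c_p\psi_\bullet$ for pair members, with bounded $c_s,c_p$. Summing
over $a$ gives $\psi_\bullet\simeq2k(c_p-c_s)\psi_\bullet$. For small $k$ we
conclude that
\begin{equation}
\psi_\bullet\simeq0\;,\qquad\psi_a\simeq0\quad\text{for all }a\;.
\label{rows}
\end{equation}

\emph{Step 4: comparing two copies.} Let $m=\langle\sigma\rangle$ be the
magnetization vector of a copy, $\bar m=\E_gm$ and $\zeta=m-\bar m$. Then
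\[
D\equiv\nu(\psi_{12}-\psi_{11'})=\nu(|\zeta|^2)\;,\qquad0\le D\le2\sqrt{V+W}\;.
\]
Put $\omega=(\epsilon_1-\epsilon_{1'})(\epsilon_2-\epsilon_{2'})$ and
$\tau(\chi)=\chi_{12}-\chi_{12'}-\chi_{1'2}+\chi_{1'2'}$, so that
$\nu(\omega)=\nu(\tau(\psi))=2D$. Under $\E_\phi$, given the fields, the single
spins are independent of each other and of the pairs, and have the same law.
Hence
\[
\E_\phi\,\omega=0\;,\qquad\E_\phi[\omega\,\cU(\chi)]=\alpha\,\tau(\chi)\;,\qquad
\alpha=\tfrac14\beta^2\,\E_\phi\,\omega^2\;.
\]
At $\phi=0$ we have $\alpha=1$. When no pair is in use, every term of
$\cU(\phi)$ contains either $p_s=O(k\delta)$ or the weight $k$ of a new pair.
Therefore $\alpha=1+O(k\delta)$.

Next, (\ref{U}) gives
\[
\tfrac12\E_0[\omega\,\cU(\chi)^2]-\tau(\chi)\,\E_0\,\cU(\chi)
=\beta^{-2}\big[w_1\tau(\chi^2)+w_2\tau(\chi\circ\chi)\big]+\cdots\;.
\]
Here $\chi^2$ is the matrix square and $\chi\circ\chi$ the entrywise square.
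Each omitted term is a row sum (or $\chi_\bullet$) times an entry or a row sum.

Apply the cavity expansion to $\omega-t\alpha\tau(\psi)$, to second order for
$\omega$ and to first order for $\tau(\psi)$. The terms of degree zero and one
in $\psi$ cancel. Apart from $o(1)$, all the others carry a factor $t^2$. In
the quadratic terms we replace $\E_\phi$ by $\E_0$, return from $u=0$ to $u=1$,
and drop the row sums by (\ref{rows}). Each of these operations, like the cubic
remainder, costs $O(t^2\cE)$. We obtain
\begin{equation}
\frac{\beta^2(1-t\alpha)}{t^2}\,D=w_1B+w_2(V-W)+O(\cE)\;,\qquad
B=\nu\big[(\psi^2)_{12}-(\psi^2)_{11'}\big]\;.
\label{key}
\end{equation}

\emph{Step 5: the bound on $B$.} Let $\sum^*$ be the part of a replica sum that
comes from a new pair or a new copy. Its weights here are $k$ and $-2k$. Then
\begin{equation}
B=-2\nu(\psi_{12}\psi_{13})+2\nu(\psi_{12}\psi_{11'})
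+\nu\Big[{\sum_a}^*\psi_{1a}(\psi_{2a}-\psi_{1'a})\Big]\;.
\label{B}
\end{equation}
Testing $\psi_1\simeq0$ against $\psi_{12}$ and against $\psi_{11'}$ gives
\begin{align*}
2\nu(\psi_{12}\psi_{13})&=V+O(k\sqrt V\cN+\cE)\;,\\
\nu(\psi_{12}\psi_{11'})&=\nu\big[\psi_{11'}(\psi_{11'}-\psi_{12'})\big]
+O(k\sqrt W\cN+\cE)\;.
\end{align*}
We now use the noise, following an idea of Chen and Panchenko \cite{CP}.
Integration by parts in the noise $g'$ of the second copy gives
\[
\nu(\psi_{11'}\;g'\cdot\sigma^1)=\beta\sqrt{1-t}\,N^{-1/4}\,
\nu\big[\psi_{11'}(\psi_{11'}-\psi_{12'})\big]\;.
\]
Under $\nu$ the vector $g'$ is standard Gaussian and independent of $\sigma^1$,
so the left side is $O(N^{-1/2})$. The average on the right is therefore $o(1)$.

In the last sum of (\ref{B}), the term with label $a$ has mean
$\nu[(\zeta\cdot\sigma^a)^2]\ge0$. A new copy has negative weight, so it can be
dropped in an upper bound. For a pair member put $\rho=\sigma^a-\bar m$. Let
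$\E_*$ be the average given $(J,x,y)$, and let $\zeta',\rho'$ be conditionally
independent versions of $\zeta,\rho$. Cauchy--Schwarz for the second moment
matrices of $\zeta$ and $\rho$ gives
\[
\E_*(\zeta\cdot\sigma^a)^2\le2\,\E_*(\zeta\cdot\bar m)^2
+2\big[\E_*(\zeta\cdot\zeta')^2\big]^{1/2}\big[\E_*(\rho\cdot\rho')^2\big]^{1/2}\;.
\]
Both $\zeta\cdot\bar m$ and $\zeta\cdot\zeta'$ are orthogonal projections of
$\psi_{11'}$, so their second moments under $\nu$ are at most $W$. The product
$\rho\cdot\rho'$ is a constant of size $O(\delta)$ plus a signed sum of
conditional expectations of four entries of $\psi$. For the constant we use
$[\E_*(\zeta\cdot\zeta')^2]^{1/2}\le\E_*|\zeta|^2$. This yields
$\nu[(\zeta\cdot\sigma^a)^2]\le C(\sqrt W\cN+\delta D)$, and altogether
\[
B\le-V+Ck\big(\sqrt{V+W}\,\cN+\delta D\big)+C\cE\;.
\]

Inserting this in (\ref{key}), we find
\[
(w_1-w_2)V+w_2W\le\Big[Ck\delta-\frac{\beta^2(1-t\alpha)}{t^2}\Big]D
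+Ck\sqrt{V+W}\,\cN+C\cE\;.
\]
Both coefficients on the left are positive by (\ref{lam}). The bracket is
negative unless $1-t\le C'k\delta$, and in that range it is $O(k\delta)$. We use
$0\le D\le2\sqrt{V+W}$ and absorb small multiples of $V+W$. For small $k$,
\[
V+W\le Ck^2U+Ck^2\delta^2\,{\bf 1}\{1-t\le C'k\delta\}+C\delta^4/k^2+o(1)\;.
\]
The total coefficient of $U$ in (\ref{rem}) is now at most $2Ck^3-4k^2<0$. The
integrand in (\ref{sumrule}) is bounded, so by Fatou's lemma the integral has
upper limit at most $Ck^4\delta^3+C\delta^4/k$. Together with (\ref{Phi}), this
proves (\ref{main}).

Fix one small $k$. Since $G_d\le1$, for small $d$ we get
$\E G_d\le\E G_d^k\le e^{-cN|d|^3+o(N)}$. The averaged probability of
$|q_{12}-q_0-d|\le\eta$ is at most $e^{N\beta^2\eta^2/2}\,\E G_d$. Cover a
neighborhood of $q_0$ by finitely many such intervals, use (\ref{conc}) outside
it, and let $\eta\to0$ after $N\to\infty$. With a smaller $c$ we obtain
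\begin{equation}
\E\big\langle e^{cN|q_{12}-q_0|^3}\big\rangle=e^{o(N)}\;.
\label{cubic}
\end{equation}

\emph{The matching bound.} We next show that the exponents are no larger than
cubic. Take $t=1$, $p_s=p_m=p_1=p_2=0$ and any $k\in[0,1]$. Now $\nu$ reweights
the disorder by $G_d^k$, with relative entropy $NS_k$. All $o(1)$ terms in this
part are uniform in $k$ and in small $d$.

For two replicas that are not partners, the joint density with the disorder,
relative to $\E\langle\cdot\rangle$, is at most $G_d^{k-2}/\E G_d^k$. Its
relative entropy is at most $NS_k-2\nu(\log G_d)\le3NR_k$. For two single
replicas it equals $NS_k$. The entropy inequality and (\ref{cubic}) give
\begin{equation}
\nu(|\psi_{ab}|^3)\le CR_k+o(1)\;,\qquad\nu(|\psi_{12}|^3)\le CS_k+o(1)\;.
\label{third}
\end{equation}

Put $\chi=\phi+\psi$ and $\cE'=d^2+R_k^{2/3}+o(1)$. If $a$ and $b$ are not
partners, then $q_{ab}-q_0=\chi_{ab}$, and (\ref{cav}) with $F=1$ reads
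\[
\nu\big[\gamma(\chi_a+\chi_b)+\gamma'\chi_\bullet\big]=O(\cE')\;.
\]
Compare the case of two single replicas with that of a single replica and a
pair member. All the $\nu(\chi_a)$ must agree within $O(\cE')$. Since
$\sum_a1=0$, we get $\nu(\chi_\bullet)=O(\cE')$, and then
\begin{equation}
\nu(\chi_a)=O(\cE')\quad\text{for all }a\;.
\label{rows2}
\end{equation}
For partners, (\ref{cav}) now gives
\[
|R_k'(d)|=\beta^2\,|\nu(q_{a\bar a}-q_0-d)|\le C\big(d^2+R_k^{2/3}\big)+o(1)\;.
\]
Thus $(R_k+|d|^3+\eta_N)^{1/3}$ has a bounded derivative for a suitable
$\eta_N\to0$. Also $R_k(0)\le\frac12\beta^2\E\langle(q_{12}-q_0)^2\rangle=o(1)$.
Using $R_k\ge R_1$ for the lower bound, we conclude that
\begin{equation}
c|d|^3-o(1)\le R_k(d)\le C|d|^3+o(1)\;,\qquad|R_k'(d)|\le Cd^2+o(1)\;.
\label{R}
\end{equation}

The window can now be removed. For a large constant $C_0$,
\begin{equation}
I_k^\pm(\delta)=\min_{\delta\le x\le C_0\delta}R_k(\pm x)+O(\delta^{7/2})+o(1)\;.
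\label{IR}
\end{equation}
Indeed $\XJ^\pm(\delta)\le\XJ^\pm(C_0\delta)+\sum_xG_{\pm x}$, where $x$ runs over
the attainable deviations in $[\delta,C_0\delta]$. By (\ref{cubic}) and
(\ref{R}), the first term does not attain the minimum in (\ref{min}).
Conversely, $G_{\pm(x+\eta)}\le\XJ^\pm(\delta)+e^{-N\beta^2\eta^2/2}$ for such
$x$. If $\eta$ is a large multiple of $\delta^{3/2}$, the last term is
negligible, and by (\ref{R}) the shift changes $R_k$ by $O(\delta^{7/2})+o(1)$.
This proves (\ref{IR}), and with it the cubic bounds in (A).

\emph{Sample-to-sample fluctuations.} We turn to the samples selected by the
weight $G_d^k$. Let $u_s$, $u_m$ and $u_p$ be the means under $\nu$ of
$q_{ab}-q_0$ for two single replicas, for a single replica and a pair member,
and for members of different pairs. In particular $q_0+u_s$ is the mean
equilibrium overlap of the selected samples. Up to $O(\delta^2)+o(1)$,
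Eq.~(\ref{rows2}) says that
\begin{equation}
(2k+1)u_s=2k\,u_m\;,\qquad2k\,u_m+2(1-k)u_p=d\;.
\label{lin}
\end{equation}
At $k=1$ this gives $u_m=d/2$ and $u_s=d/3$, the ratios familiar from the
Ghirlanda--Guerra identities \cite{GG}. So the samples that produce the averaged
tail at $q_0+d$ have their own mean overlap displaced, on average, by $d/3$.

For general $k$ we also have $u_p-2u_m+u_s\ge0$, because this is the mean
squared distance between the magnetization vectors of the double and single
systems. Combined with (\ref{lin}), it gives
\[
u_s\le\frac{k}{k+2}\,d+O(\delta^2)+o(1)\;.
\]
For $d=-\delta$, the second bound in (\ref{third}) then implies
$S_k\ge c\,(k\delta/3-C\delta^2)_+^3-o(1)$. We insert this in (\ref{ent}), using
$S_j\ge0$ near $j=0$ and $(a-b)_+^3\ge a^3-3a^2b$ for $a,b\ge0$. Uniformly in
small $\delta$,
\[
R_k(-\delta)-R_l(-\delta)\ge c\,(l^2-k^2)\delta^3-C\delta^4-o(1)\;.
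\]
Applying this at the minimizer for $k$ in (\ref{IR}) proves (B).

For $d=\delta$, Eqs.~(\ref{third}) and (\ref{R}) give $|u_p|\le C\delta+o(1)$. By
(\ref{lin}) there is a fixed $k_1\in(0,1)$ such that $u_s\ge\delta/4$ for
$k_1\le k\le1$, small $\delta$ and large $N$. Hence $S_k\ge c\delta^3$ in that
range. On both sides we have thus shown, for large $N$,
\[
I_0^\pm-I_1^\pm\ge I_{k_1}^\pm-I_1^\pm\ge c\,\delta^3\ge c'I_0^\pm\;.
\]
Omit the signs and let $\Omega$ be the set of samples with
$\XJ\ge e^{-N(I_{k_1}+I_1)/2}$. Markov's inequality for $\XJ^{k_1}$ and the
definition of $\Omega$ give
\begin{equation}
{\rm Prob}(\Omega)\le e^{-k_1N(I_{k_1}-I_1)/2}\;,\qquad
\E[\XJ{\bf 1}_{\Omega^c}]\le e^{-N(I_{k_1}-I_1)/2}\;\E\XJ\;.
\label{rare}
\end{equation}
This completes the proof of (A).

\emph{The far left tail.} Statement (C) needs a different argument, since there
is no small parameter. Let $M(\sigma)=N^{-1}\sum_i\sigma_i$ and $M_0=\E\,m_0>0$.
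A \emph{sector} $\Sigma$ is a nonempty set of pairs with prescribed overlap
$u\in[u_1,u_2]$ and prescribed magnetizations $M_1,M_2$. There are $O(N^3)$
sectors. By (\ref{ent}), (\ref{min}) and the monotonicity of $S_k$, it suffices
to prove the following: for each $k\in(0,1]$, the entropy $S_k$ associated with
$\langle{\bf 1}_\Sigma\rangle$ is bounded away from zero, uniformly in $\Sigma$
for large $N$. Suppose instead that $S_k\to0$ along a sequence of sectors, and
let $\nu$ be the reweighted average.

Write $J_{ij}=(\tilde J_{ij}+\tilde J_{ji})/\sqrt2$, where $\tilde J$ is a matrix
of independent standard Gaussians. Put $z_i=N^{-1/2}\sum_j\tilde J_{ij}$ and
$\beta'=\beta/\sqrt2$. Up to a term independent of $\sigma$, $K(\sigma)$ is
$\beta'NM(\sigma)\,z\cdot\sigma$ plus a process independent of $z$. For
unconstrained replicas, we claim that $q_{12}\to q_0$ and $M\to M_0$ in
$\nu$-probability, and that
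\begin{equation}
\nu(z\cdot{\bf 1})\to0\;,\qquad\nu(z\cdot z)\to1\;,\qquad
\nu(z\cdot\sigma)\to\beta'M_0(1-q_0)\;.
\label{typ}
\end{equation}

The relative entropy of $\nu$ is $o(N)$, so these claims follow from the entropy
inequality once we have exponential bounds under $\E\langle\cdot\rangle$. For
$q_{12}$ the bound is (\ref{conc}), and for $z\cdot{\bf 1}$ and $z\cdot z$ it is
standard. For $M$, Guerra's replica symmetric bound at field $h+\theta$ gives
$N^{-1}\E\log\langle e^{\theta NM}\rangle\le\theta M_0+\theta^2/2+o(1)$, and
Gaussian concentration does the rest.

For $z\cdot\sigma$, let
$\ell(\theta)=N^{-1}\log\E\langle e^{\theta Nz\cdot\sigma^1}\rangle$ and let
$\E_\theta$ be the corresponding tilted average. Integration by parts gives
\[
\ell'(\theta)=\theta+\beta'\,\E_\theta\big[M(\sigma^1)-M(\sigma^2)q_{12}\big]\;.
\]
The density of $\E_\theta$ has second moment at most $e^{C|\theta|N}$. Hence $M$
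and $q_{12}$ stay close to $M_0$ and $q_0$ for small $\theta$. It follows that
$\ell(\theta)/\theta\to\beta'M_0(1-q_0)$ as $N\to\infty$ and then $\theta\to0$.
This proves the last limit in (\ref{typ}).

Let $\mathbf v$ be the thermal average of $M_1\sigma^1+M_2\sigma^2$ within
$\Sigma$, and put $\mathbf b=\mathbf v-2\langle M\sigma\rangle$. Then
$\partial_{z_i}\log\langle{\bf 1}_\Sigma\rangle=\beta'b_i$. For a vector field
$\mathbf A(z)$, integration by parts gives
\[
\nu(z\cdot\mathbf A)=\nu\Big(\frac1N\sum_i\partial_{z_i}A_i\Big)
+k\beta'\,\nu(\mathbf A\cdot\mathbf b)\;.
\]
By (\ref{typ}), the choices $\mathbf A={\bf 1}$, $\langle\sigma\rangle$ and $z$
give in turn
\[
M_1^2+M_2^2\to2M_0^2\;,\qquad\nu(\mathbf b\cdot\langle\sigma\rangle)\to0\;,\qquad
\nu(z\cdot\mathbf b)\to0\;.
\]
In particular $\nu(|\mathbf v|^2)=\nu(|\mathbf b|^2)+4M_0^2q_0+o(1)$. The choice
$\mathbf A=\mathbf b$ gives
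\[
M_1^2+M_2^2+2M_1M_2u-\nu(|\mathbf v|^2)-2M_0^2(1-q_0)+k\,\nu(|\mathbf b|^2)=o(1)\;,
\]
that is,
\[
M_1M_2\,u=M_0^2q_0+\tfrac12(1-k)\,\nu(|\mathbf b|^2)+o(1)\;.
\]
This is impossible, because $|M_1M_2|\le M_0^2+o(1)$ and
$|u|\le\max(|u_1|,|u_2|)<q_0$. The inequality in (C) follows, and the statement
about rare samples follows from it as in (\ref{rare}).

\section{Conclusions}

We have proved that exponentially rare samples dominate the tails of the
averaged overlap distribution of the SK model at every point of the dAT line
with $h>0$. This establishes, for that model, the main conclusion drawn from
simulations in \cite{PR}, and it does so also at negative overlaps above $-q_0$.
Near $q_0$ the effect changes the leading term of the exponent, and it occurs on
the right side as well. At fixed small $\delta$ the logarithm of the tail is
cubic, rather than linear, in the scaling variable $N^{1/3}\delta$.

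Our statements take $N\to\infty$ before $\delta\to0$, so they do not describe the
window $\delta\sim N^{-1/3}$ itself. They determine the order of the exponents
but not their prefactors, although (\ref{main}) and (\ref{IR}) give the lower
bounds $A_\pm$ for the typical ones. We have shown that the dominant samples
have a displaced mean overlap, but not that their distribution has two peaks.
These questions remain open, as does the extension to the Bethe lattice.

\end{document}
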